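# Sharp moment conditions for the $L^2$ test of equality of spectral density operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leucht, Paparoditis, Rademacher and Sapatinas proved asymptotic normality of the integrated squared distance between two estimated spectral density operators. They assumed independent Gaussian linear processes and bandwidths $b\sim T^{-\nu}$ with $1/4<\nu<1/2$. We prove the theorem for nonlinear, non-Gaussian and mutually dependent series, and for all bandwidths with $b\to0$ and $bT\to\infty$. We assume only summable physical dependence of order four. We then determine exactly how many moments each bandwidth requires. For $b\asymp T^{-\nu}$ the answer is $\max\{8/(2+\nu),\,4/(2-\nu)\}$.

## 1. Results

### Setting

Let $H$ be a real separable Hilbert space. We write $|\cdot|$ for all Hilbert norms, including the Hilbert–Schmidt norm on tensor products. We write $|\cdot|_q$ for the $\ell^q$ norm of a family and $\|\cdot\|_p$ for the $L^p(P)$ norm. Tensor products are bilinear, and $(x\otimes y)z=\langle y,z\rangle x$ for real vectors.

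Let $(\epsilon_j)_{j\in\mathbb Z}$ be i.i.d. We observe $T$ consecutive values of a centered $H\oplus H$-valued process
$$Z_t=(Z_t^1,Z_t^2)=(X_t,Y_t)=g((\epsilon_{t+i})_{i\in\mathbb Z}).$$
For a function $F$ of the innovations, let $F^{(j)}$ be obtained by replacing $\epsilon_j$ with an independent copy $\epsilon_j'$, and put $\Delta_jF=F-F^{(j)}$. For $Z_0\in L^p$, Wu's physical dependence measures [12] are
$$\delta_p(j)=\|\Delta_jZ_0\|_p,\qquad \Theta_p(Z)=\sum_j\delta_p(j).$$

If $\Theta_2(Z)<\infty$, the operators $\Gamma_u^{ac}=E\,Z_u^a\otimes Z_0^c$ are summable in nuclear norm, by (5) below. Put
$$\mathcal F_\lambda^{ac}=\frac1{2\pi}\sum_u\Gamma_u^{ac}e^{-iu\lambda},\qquad r_u^{ac}=\operatorname{tr}\Gamma_u^{ac}.$$
The null hypothesis is $\mathcal H_0:\mathcal F^{11}=\mathcal F^{22}$.

Throughout, $W$ is even, Riemann integrable, supported in $[-\pi,\pi]$ and has integral $2\pi$. We put $K=W*W$. The bandwidth satisfies $b\to0$ and $bT\to\infty$. With $\lambda_j=2\pi j/T$, define
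$$J_j^a=\frac1{\sqrt{2\pi T}}\sum_{t=1}^TZ_t^ae^{-it\lambda_j},\qquad I_j^{ac}=J_j^a\otimes\overline{J_j^c},\qquad w_j(\lambda)=\frac1{bT}W\Big(\frac{\lambda-\lambda_j}b\Big).$$
Let $\hat{\mathcal F}_\lambda^{ac}=\sum_{|j|<T/2}w_j(\lambda)I_j^{ac}$ and $\hat\Phi=\hat{\mathcal F}^{11}-\hat{\mathcal F}^{22}$, and set
$$U_T=\int_{-\pi}^\pi|\hat\Phi_\lambda|^2d\lambda,\qquad V_T=\int_{-\pi}^\pi|\hat\Phi_\lambda-E\hat\Phi_\lambda|^2d\lambda .$$
The statistic of [1] is $U_T$. Under $\mathcal H_0$ we have $U_T=V_T$.

Finally, let $\Sigma_\lambda=\sum_{a,c}(-1)^{a+c}\mathcal F_\lambda^{ac}\otimes\overline{\mathcal F_\lambda^{ac}}$ and
$$\mu=\frac{\int W^2}{2\pi}\int_{-\pi}^\pi\sum_{a,c}(-1)^{a+c}|\operatorname{tr}\mathcal F_\lambda^{ac}|^2d\lambda,\qquad \theta^2=\frac{\int K^2}{\pi^2}\int_{-\pi}^\pi|\Sigma_\lambda|^2d\lambda,$$
$$\gamma_T=\sum_{a,c}\sum_u\min(1,|u|/T)\,(r_u^{ac})^2 .$$
For independent samples under $\mathcal H_0$, $\mu$ and $\theta^2$ are the constants $\mu_0$ and $\theta_0^2$ of [1].

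### Previous results

Theorem 1 of [1] states that $\sqrt b\,TU_T-b^{-1/2}\mu\Rightarrow N(0,\theta^2)$ under $\mathcal H_0$. It assumes independent Gaussian linear processes whose coefficients satisfy $\sum|j|\,\|A_j\|<\infty$, a Lipschitz kernel, and $b\sim T^{-\nu}$ with $1/4<\nu<1/2$.

In finite dimensions, related theorems require cumulant conditions of all orders (Eichler [2]) or linearity (Dette and Paparoditis [3]). One-sample versions are known for i.i.d. data (Hong [4]; Characiejus and Rice [5] for functional data). Shao [6] treats scalar white noise with geometrically decaying $\delta_8$.

The strongest result we know for correlated nonlinear series is the scalar theorem of Xiao and Wu [7, Theorem 4]. It requires eight moments, $\sum j^6\delta_8(j)<\infty$, and at most $O(T^\beta)$ lags with $\beta<1$.

Four moments were known to suffice for statistics that are linear in the periodogram [8, 9]. The recent work [10] concerns spectral means, which are also of this type, and [11] concerns minimax testing for scalar Gaussian series.

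### New results

**Theorem 1 (four moments, every bandwidth).** Let $\Theta_4(Z)<\infty$. There are numbers $\mu_T=\mu+O(\gamma_T)$, depending only on $W$, $b$ and the autocovariances, such that
$$\sqrt b\,TV_T-b^{-1/2}\mu_T\Rightarrow N(0,\theta^2).\tag{1}$$
One may replace $\mu_T$ by $\mu$ if
$$b^{-1/2}\gamma_T\to0.\tag{2}$$
If $X$ and $Y$ are uncorrelated, (2) is also necessary for this replacement.

Condition (2) holds for every bandwidth as soon as $r_u^{ac}=O(|u|^{-1/2})$. Indeed, the $r_u^{ac}$ are summable and $\gamma_T\le T^{-1/2}\sum|u|^{1/2}(r_u^{ac})^2$. So Theorem 1 contains the theorem of [1].

To go below four moments, let $\mathcal V_p$ be the class of processes with a representation
$$Z_t=\sum_{\alpha\ge1}u_\alpha((\epsilon_{t+i})_{i\in S_\alpha}),\qquad [Z]:=\sum_\alpha(\#S_\alpha)^2\|u_\alpha\|_p<\infty,$$
where the $u_\alpha$ are centered and the $S_\alpha\subset\mathbb Z$ are finite. This class contains:

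* every linear process with $L^p$ innovations and $\sum\|A_j\|<\infty$, by taking singletons;
* every process with $\sum j^2\delta_p(j)<\infty$, by telescoping $E[Z_0\mid\epsilon_{-m},\dots,\epsilon_m]$, whose increments have norm at most $\delta_p(m)+\delta_p(-m)$.

**Theorem 2 (the exact moment threshold).** Let $2\le p<4$, and consider the condition
$$T^{2/p}=O(a_T),\qquad a_T=\min\{T^{1/2}b^{-1/4},\;Tb^{1/2}\}.\tag{3}$$

(i) If (3) holds, the conclusions of Theorem 1 hold for every $Z\in\mathcal V_p$.

(ii) If (3) fails, there are independent real i.i.d. sequences $X,Y$, with the same law and finite $p$-th moment, such that $\sqrt b\,TU_T-c_T$ is not tight for any constants $c_T$.

For $b\asymp T^{-\nu}$, condition (3) reads
$$p\ge\max\Big\{\frac8{2+\nu},\frac4{2-\nu}\Big\}.$$
Thus three moments suffice at $\nu=2/3$. Taking $b=1/\log T$ shows that the exponent 4 in Theorem 1 cannot be lowered.

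To obtain a test, let $\hat\theta$ be $\theta$ with each $\mathcal F^{ac}$ replaced by $\hat{\mathcal F}^{ac}$, and put
$$\hat\mu=\frac{\int W^2}{T}\sum_{j=1}^T|I_j^{11}-I_j^{22}|^2,\qquad t_T=\frac{\sqrt b\,TU_T-b^{-1/2}\hat\mu}{\hat\theta}.$$

**Theorem 3 (a feasible test).** Assume the hypotheses of Theorem 1 or of Theorem 2(i), and let $\theta>0$.

(i) Under $\mathcal H_0$ and (2), $t_T\Rightarrow N(0,1)$.

(ii) If $\mathcal H_0$ fails, $t_T\to\infty$ in probability.

(iii) Let $\Theta_4(Z)<\infty$, and let the data come from processes $Z^T$ with $\Theta_4(Z^T-Z)\to0$. Suppose that along this sequence (2) holds, $\sqrt b\,T\int|\mathcal F^{11}-\mathcal F^{22}|^2=O(1)$, and $\sqrt b\,T\int|E\hat\Phi|^2\to\beta$. Then $t_T\Rightarrow N(\beta/\theta,1)$.

We also improve the theorem of Xiao and Wu for their own statistic.

**Corollary 4.** Let $X$ be real with $\Theta_4(X)<\infty$, and take $Y=0$ and $r_u=r_u^{11}$. Put $\hat r_h=T^{-1}\sum_{t\le T-h}X_{t+h}X_t$ and $\sigma_u=\sum_vr_vr_{v+u}$. If $M\to\infty$, $M/T\to0$ and $\sqrt M\gamma_T\to0$, then
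$$\frac1{\sqrt M}\sum_{h=1}^M\big[T(\hat r_h-E\hat r_h)^2-(1-h/T)\sigma_0\big]\Rightarrow N\Big(0,2\sum_u\sigma_u^2\Big).$$

We do not know whether $\mathcal V_p$ in Theorem 2 can be enlarged to all processes with $\Theta_p<\infty$. We do not revisit the bootstrap of [1].

With only four moments the statistic need not have a variance. The main new step is therefore an $L^1$ estimate, Proposition 6, which gains a factor $b^{1/2}$ over Cauchy–Schwarz. It allows the standard approximation by $m$-dependent processes, used for example in [8].

## 2. A Poincaré inequality

Write $\nabla F=(\sum_j|\Delta_jF|^2)^{1/2}$. Constants implied by $\lesssim$ never depend on $T$ or the bandwidth.

**Lemma 5.** Let $1\le r<\infty$ and $2\le q<\infty$. For every finite family $F=(F_\alpha)$ of Hilbert-valued functions of the innovations in $L^r$,
$$\big\|\,|F-EF|_q\big\|_r\le C_{q,r}\big\|\,|(\nabla F_\alpha)_\alpha|_q\big\|_r .$$

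*Proof.* We use the dimension-free Pisier inequality of Ivanisvili, van Handel and Volberg [13, Theorem 1.5]. If $f$ maps $\{\pm1\}^n$ into a Banach space of finite cotype, then
$$E\|f(\sigma)-Ef\|^r\le C\,E\Big\|\sum_j\sigma_j'D_jf(\sigma)\Big\|^r.$$
Here $\sigma,\sigma'$ are independent and uniform, $2D_jf$ is the difference obtained by flipping coordinate $j$, and $C$ does not depend on $n$. The space $\ell^q(\ell^2)$ has finite cotype. In that space the Kahane–Khintchine inequality bounds the right side by a constant times $E\,|((\sum_j|D_jf_\alpha|^2)^{1/2})_\alpha|_q^r$.

Condition on $\epsilon,\epsilon'$. Let $f(\sigma)$ be $F$ with $\epsilon_j'$ substituted for $\epsilon_j$ whenever $|j|\le n$ and $\sigma_j=-1$. Unconditionally, $(2D_jf)_j$ has the law of $(\Delta_jF)_{|j|\le n}$. By Jensen's inequality, in $L^r(\ell^q)$,
$$\|F-E[F\mid\epsilon_j,|j|>n]\|\le\|f(\sigma)-f(-\sigma)\|\le2\|f-E_\sigma f\|.$$
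Let $n\to\infty$ and use the zero–one law. ∎

For a single $F$ this gives
$$\|F-EF\|_r\lesssim\Big(\sum_j\|\Delta_jF\|_r^s\Big)^{1/s},\qquad s=\min(r,2).\tag{4}$$

Let $E_j=E[\,\cdot\mid\epsilon_i,i\le j]$ and $P_j=E_j-E_{j-1}=E_j\Delta_j$. For centered $F,G\in L^2$ and a bilinear map $\mathcal B$ of norm at most one, orthogonality of martingale differences gives
$$E\mathcal B(F,G)=\sum_jE\mathcal B(P_jF,P_jG),\qquad\|E\mathcal B(F,G)\|\le\sum_j\|\Delta_jF\|_2\|\Delta_jG\|_2.\tag{5}$$

## 3. The four-linear estimate

From now on, observation indices are reduced modulo $T$ to $\{1,\dots,T\}$. Innovation indices are not reduced. We consider weights $(k_h)_{h\in\mathbb Z_T}$ with
$$0\le k_h\lesssim1,\qquad\sum_hk_h\lesssim M,\qquad1\le M\le T.\tag{6}$$

For a centered $H$-valued array $A=(A_t)_{t\le T}$ in $L^4$, not necessarily stationary, let $\Theta(A)=\sum_i\max_t\|\Delta_{t+i}A_t\|_4$. For four such arrays define
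$$\xi_h(A,B)=T^{-1/2}\sum_t(A_{t+h}\otimes B_t-E\,A_{t+h}\otimes B_t),$$
$$N_h=T^{-1}\sum_{s,t}E\langle A_{t+h},C_{s+h}\rangle\,E\langle B_t,D_s\rangle,$$
$$\Lambda=\sum_hk_h\langle\xi_h(A,B),\xi_h(C,D)\rangle,\qquad\Psi=\Lambda-\sum_hk_hN_h .$$

**Proposition 6.** We have $\|\Psi\|_1\lesssim\sqrt M\,\Theta(A)\Theta(B)\Theta(C)\Theta(D)$. Moreover, for deterministic scalars $v_h$,
$$\Big\|\sum_hv_h\xi_h(A,B)\Big\|_2\lesssim|v|_2\,\Theta(A)\Theta(B).\tag{7}$$
The same bound holds for $\sum_h\langle v_h,\xi_h(A,B)\rangle$ when the $v_h$ are tensors.

*Proof.* By scaling, assume that all four norms are at most 1, that $k_h\le1$, and that $\sum k_h\le M$. Put $\xi=\xi(A,B)$ and $\zeta=\xi(C,D)$. Write $\langle\xi,\zeta\rangle_k=\sum k_h\langle\xi_h,\zeta_h\rangle$, with seminorm $|\cdot|_k$. Define
$$d_{jt}=|\Delta_jA_t|+\dots+|\Delta_jD_t|,\qquad d^i=(d_{t+i,t})_t,\qquad\eta_j=\sum_td_{jt},$$
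$$x_t=|A_t|+\dots+|D_t|+\sum_jd_{jt},\qquad R=T^{-1/4}\Big(|x|_4+\sum_i|d^i|_4\Big).$$
Then $\|d_{jt}\|_4\le\delta(j-t)$ for a sequence with $\sum\delta\le4$. Hence $\|x_t\|_4\lesssim1$ and $\|R\|_4\lesssim1$. Note that $x_t$ also dominates every $|A_t^{(j)}|,\dots,|D_t^{(j)}|$.

By (5), all covariances between times $t$ and $s$ are bounded by $\rho(t-s)$, where
$$\rho(u)=\sum_{v\equiv u\ (T)}\sum_j\delta(j)\delta(j+v),\qquad\sum_{u\in\mathbb Z_T}\rho(u)\le16 .$$

Split the matrix $d$ into its diagonals $d^i$. For any nonnegative vector $y$, possibly random, this gives
$$\Big|\sum_sd_{js}y_s\Big|_{\ell^2_j}\le\sum_i\Big(\sum_s(d_s^i)^2y_s^2\Big)^{1/2}.\tag{8}$$
The same splitting gives $|\eta|_4\le T^{1/4}R$. From (8), Hölder's and Young's inequalities respectively yield
$$\Big|\sum_sd_{js}y_s\Big|_{\ell_j^2}\le T^{1/4}R\,|y|_4,\qquad\Big|\sum_sd_{js}y_{t-s}\Big|_{\ell_t^4(\ell_j^2)}\le T^{1/4}R\,|y|_2.\tag{9}$$

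*Step 1: quadratic expressions.* We have
$$\Delta_j\xi_h=T^{-1/2}\sum_t\big(\Delta_jA_t\otimes B_{t-h}+A_{t+h}^{(j)}\otimes\Delta_jB_t\big).\tag{10}$$
By (4) and Young's inequality, $\|\sum_hv_hB_{t-h}\|_4\lesssim|v|_2$, and likewise for $A^{(j)}$. Therefore
$$\Big\|\Delta_j\sum_hv_h\xi_h\Big\|_2\lesssim T^{-1/2}|v|_2\sum_t\delta(j-t).$$
Since $\sum_j(\sum_t\delta(j-t))^2\le16T$, inequality (4) proves (7). For tensors the argument is the same, with $v_h$ and its adjoint acting as operators. In particular,
$$\|\Delta_j\zeta_h\|_2\lesssim T^{-1/2},\qquad\big\||\zeta|_k\big\|_2\lesssim\sqrt M.\tag{11}$$

Next let
$$Q_{ts}=\sum_hk_h\langle D_{s-h},B_{t-h}\rangle,\qquad Q'_{ts}=\sum_hk_h\,C_{s+h}\otimes B_{t-h}.$$
By (8), $\nabla Q_{ts}$ is at most $\sum_i(\sum_hk_h^2(d^i_{s-h})^2x_{t-h}^2)^{1/2}$ plus the same expression with $s,t$ exchanged. By Minkowski's inequality, the $\ell^4_{t,s}$ norm of the $i$-th summand is at most $\sqrt M|d^i|_4|x|_4$. So $|\nabla Q|_4\lesssim\sqrt{MT}R^2$, and the same argument applies to $Q'$. Lemma 5 gives
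$$\big\||Q-EQ|_4\big\|_2+\big\||Q'-EQ'|_4\big\|_2\lesssim\sqrt{MT}.\tag{12}$$
Also $|EQ_{ts}|+|EQ'_{ts}|\le\phi(t-s)$, where $\phi(u)=M\rho(u)+\sum_hk_h\rho(u-2h)$ satisfies $|\phi|_2\le|\phi|_1\lesssim M$.

*Step 2: cubic expressions.* Let $G_t=\sum_hk_h\zeta_hB_{t-h}$. We claim that
$$\big\||G|_4\big\|_{4/3}\lesssim T^{1/4}\sqrt M.\tag{13}$$
Use $\Delta_j(\zeta B)=\zeta\Delta_jB+(\Delta_j\zeta)B^{(j)}$ and formula (10) for $\zeta$. Then replace $B^{(j)},C^{(j)}$ by $B,C$. This gives
$$\Delta_jG_t=\sum_sk_{t-s}\zeta_{t-s}\Delta_jB_s+T^{-1/2}\sum_s(Q_{ts}\Delta_jC_s+Q'_{ts}\Delta_jD_s)+e_{jt},$$
where the error from the replacement satisfies
$$|e_{jt}|\le T^{-1/2}\sum_{s,u}d_{js}d_{ju}(x_{s+u-t}+2x_{s-u+t}).$$
Consequently
$$|e|_{\ell^4_t(\ell^2_j)}\le|e|_{\ell_j^2(\ell_t^4)}\le3T^{-1/2}|\eta|_4^2|x|_4\le3T^{1/4}R^3 .$$

Apply the second bound in (9) to the first sum and to the means of $Q,Q'$. Apply the first bound in (9) to their centered parts. We obtain
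$$|\nabla G|_4\lesssim T^{1/4}R|\zeta|_k+T^{-1/4}R\big(|Q-EQ|_4+|Q'-EQ'|_4+M\big)+T^{1/4}R^3.$$
By (11), (12) and Hölder's inequality, the right side has $L^{4/3}$ norm $\lesssim T^{1/4}\sqrt M$. By (5) and (11), $|EG_t|\lesssim M/\sqrt T\le\sqrt M$. Lemma 5 now proves (13).

The bound (13) also holds for $G_t'=\sum_hk_h\zeta_h^*A_{t+h}$, because $\zeta_h^*=\xi_{-h}(D,C)$.

*Step 3: fluctuations of $\Lambda$.* We have
$$\Delta_j\Lambda=\langle\Delta_j\xi,\zeta\rangle_k+\langle\xi,\Delta_j\zeta\rangle_k-\langle\Delta_j\xi,\Delta_j\zeta\rangle_k .$$
Writing $A^{(j)}=A-\Delta_jA$ in (10) gives
$$|\langle\Delta_j\xi,\zeta\rangle_k|\le T^{-1/2}\sum_td_{jt}(|G_t|+|G_t'|)+T^{-1/2}\eta_j^2|\zeta|_k .$$
By (9), the $\ell_j^2$ norm of this is at most $T^{-1/4}R(|G|_4+|G'|_4)+R^2|\zeta|_k$. By (11) and (13), its expectation is $\lesssim\sqrt M$. The second term of $\Delta_j\Lambda$ is symmetric.

For the third term, (10) and $\sum_hk_hx_{t\pm h}^2\le\sqrt M|x|_4^2$ give
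$$|\Delta_j\xi|_k,\ |\Delta_j\zeta|_k\le2T^{-1/2}M^{1/4}\eta_j|x|_4.$$
So its $\ell^2_j$ norm is at most $4\sqrt MR^4$. Lemma 5 with $r=1$ yields $\|\Lambda-E\Lambda\|_1\lesssim\sqrt M$.

*Step 4: the mean.* For fixed $j$, let a tilde mean that $\epsilon_j'$ and all $\epsilon_i$ with $i>j$ are replaced by fresh copies. By (5),
$$E\Lambda=\sum_jE\langle\Delta_j\xi,\widetilde{\Delta_j\zeta}\rangle_k.$$
By (10), this equals $T^{-1}\sum_{j,t,s}\sum E\langle F,F'\rangle$, where the inner sum runs over the four pairs
$$\begin{array}{ll}
F=\langle\Delta_jA_t,\widetilde{\Delta_jC_s}\rangle, & F'=\sum_hk_h\langle B_{t-h},\tilde D_{s-h}\rangle;\\[2pt]
F=\langle\Delta_jB_t,\widetilde{\Delta_jD_s}\rangle, & F'=\sum_hk_h\langle A^{(j)}_{t+h},\tilde C^{(j)}_{s+h}\rangle;\\[2pt]
F=\Delta_jA_t\otimes\widetilde{\Delta_jD_s}, & F'=\sum_hk_h\,\tilde C^{(j)}_{s+h}\otimes B_{t-h};\\[2pt]
F=\widetilde{\Delta_jC_s}\otimes\Delta_jB_t, & F'=\sum_hk_h\,A^{(j)}_{t+h}\otimes\tilde D_{s-h}.
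\end{array}$$
In each case $\|F\|_2\le\delta(j-t)\delta(j-s)$. These bounds sum over $j,t,s$ to at most $16T$.

Regard $\epsilon_i$ together with its copies as one innovation. Resampling it changes a factor of $F'$ with time index $u$ by at most $\delta(i-u)$ in $L^4$. So (4) and Young's inequality give $\|F'-EF'\|_2\lesssim|k|_2\le\sqrt M$. Replacing every $E\langle F,F'\rangle$ by $\langle EF,EF'\rangle$ therefore costs $O(\sqrt M)$ in total.

For the last two pairs, $|EF'|\le\sum_h\rho(t-s\pm2h)\le32$. They contribute $O(1)$.

In the first two pairs, shift $t,s$ so that the four times are $t+h,t,s+h,s$. Put $\alpha_i=E\langle P_iA_{t+h},P_iC_{s+h}\rangle$ and $\beta_i=E\langle P_iB_t,P_iD_s\rangle$. Since $E_jA^{(j)}=E_{j-1}A$, the sum over $j$ of the products of means is
$$\sum_j\alpha_j\sum_{i\le j}\beta_i+\sum_j\beta_j\sum_{i<j}\alpha_i=\Big(\sum_i\alpha_i\Big)\Big(\sum_i\beta_i\Big).$$
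By (5), these two pairs contribute exactly $\sum_hk_hN_h$. ∎

## 4. The central limit theorem in the lag domain

For a stationary pair $Z$, write
$$\xi_h=\xi_h(X,X)-\xi_h(Y,Y),\qquad N_h(Z)=\sum_{a,c}(-1)^{a+c}N_h(Z^a,Z^a,Z^c,Z^c),$$
$$\Psi(Z)=\sum_hk_h\big(|\xi_h|^2-N_h(Z)\big).$$

**Proposition 7.** Let the weights be even and satisfy (6), with $M\to\infty$ and $M/T\to0$. Suppose $M^{-1}\sum_hk_hk_{h+u}\to\kappa$ for each fixed $u$. If $\Theta_4(Z)<\infty$, then
$$M^{-1/2}\Psi(Z)\Rightarrow N\Big(0,\;32\pi^3\kappa\int_{-\pi}^\pi|\Sigma_\lambda|^2d\lambda\Big).$$

*Proof.* Call $Z$ *simple* if $Z_0$ is bounded, takes values in a finite-dimensional space, and depends only on $\epsilon_{-m},\dots,\epsilon_m$. Suppose first that $Z$ is simple. Write $u\approx v$ if $u-v$ is congruent modulo $T$ to an integer bounded in terms of $m$. We suppress the finitely many coordinates of $\xi_h$.

*Cumulants of the $\xi_h$.* The joint cumulant of $s$ products $Z_{t_i+h_i}Z_{t_i}$ vanishes unless their dependency graph is connected. For fixed $(h_i)$ this leaves $O(T)$ choices of $(t_i)$. Hence, uniformly in $(h_i)$,
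$$\operatorname{cum}(\xi_{h_1},\dots,\xi_{h_s})=O(T^{1-s/2}).\tag{14}$$

Group the $2s$ time points into clusters by joining points at circular distance at most $2m$. A singleton cluster makes the cumulant vanish, because $Z$ is centered. So the multigraph with the clusters as vertices and the $s$ products as edges must be connected, with minimum degree at least two. Every cycle, including a loop, gives a relation $\sum\pm h_i\approx0$ over its edges. We obtain three support conditions.

(a) $\operatorname{cov}(\xi_h,\xi_g)=0$ unless $h\approx\pm g$.

(b) A third cumulant vanishes unless $\sum e_ih_i\approx0$ for some nonzero $e\in\{0,\pm1\}^3$.

(c) Unless $g\approx0$, there are only $O(1)$ values of $h$ with $\operatorname{cum}(\xi_h,\xi_h,\xi_g)\ne0$.

To see (c), note that if the third edge lies on a cycle, then $g\approx0$, $g\approx\pm h$ or $g\approx\pm2h$. Otherwise it is a bridge, the other two edges are loops, and $h\approx0$.

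*Higher cumulants of $\Psi$.* Let $n\ge3$ and $y_h=\sqrt{k_h}\,\xi_h$. By the Leonov–Shiryaev formula [14, Theorem 2.3.2], the $n$-th cumulant of $\sum|y_h|^2$ is a sum over indecomposable partitions of an $n\times2$ table. Each partition contributes the product of the cumulants of its blocks, summed over one index per row. Singleton blocks give zero.

For a block of size $s$, take the array of absolute cumulants and sum over the indices that occur twice in the block. Let $L$ be the $\ell^2$ norm in the remaining indices. Each remaining index occurs in exactly two blocks. Repeated Cauchy–Schwarz therefore bounds the contribution of a partition by the product of its numbers $L$. These satisfy:

* If $s=2$, the block is not a row, and (a) gives $L\lesssim\sqrt M$.
* If $s=3$, then (14) with (b) or (c) gives $L\lesssim M/\sqrt T$.
* If $s\ge4$, then (14) gives $L\lesssim T^{1-s/2}M^{s/2}\le M^2/T$.

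So $L=O(M^{s/4})$ always, and $L=o(M^{s/4})$ for $s\ge3$. A partition with a block of size at least three thus contributes $o(M^{n/2})$. An indecomposable pairing is a single cycle, and contributes $O(M)$ by (a). Hence all cumulants of $\Psi/\sqrt M$ of order at least three tend to zero.

*Mean and variance.* Expand $\operatorname{cov}(\xi_h,\xi_g)$ into two pairings and a fourth cumulant. When $g\approx h$, the crossed pairing and the fourth cumulant are bounded, and they vanish unless $2h\approx0$. The other pairing contributes exactly $N_h(Z)$ to $E|\xi_h|^2$. Hence $E\Psi=O(1)$.

For $h=g+u$ with $u$ bounded and $2h\not\approx0$, the covariance tensor is, up to the order of its factors, $\Omega_u+O(1/T)$, where
$$\Omega_u=\sum_{a,c}(-1)^{a+c}\sum_v\Gamma^{ac}_{v+u}\otimes\Gamma_v^{ac}.$$
By (14),
$$\operatorname{Var}\Psi=2\sum_{h,g}k_hk_g|\operatorname{cov}(\xi_h,\xi_g)|^2+O(M^2/T).$$
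The ranges $g\approx h$ and $g\approx-h$ overlap in $O(1)$ pairs. They contribute equally, since $\xi_{-g}=\xi_g^*$ and $k$ is even. So $\operatorname{Var}\Psi/M\to4\kappa\sum_u|\Omega_u|^2$.

Since $\sum_u\Omega_ue^{-iu\lambda}=4\pi^2\Sigma_\lambda$, Parseval's identity gives $\sum_u|\Omega_u|^2=8\pi^3\int|\Sigma_\lambda|^2d\lambda$. This proves the result for simple $Z$.

*General $Z$.* Project $E[Z_0\mid\epsilon_{-n},\dots,\epsilon_n]$ onto the ball of radius $n$, then onto the first $n$ coordinates of an orthonormal basis, and center it. This defines a simple process $Z^n$ with $Z_0^n\to Z_0$ in $L^4$. None of these operations increases $\delta_4(j)$. By dominated convergence, $\Theta_4(Z^n-Z)\to0$.

Proposition 6 and multilinearity give $\sup_TM^{-1/2}\|\Psi(Z)-\Psi(Z^n)\|_1\to0$. By (5) the spectral densities converge uniformly, so the limiting variances converge. The result follows. ∎

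## 5. Proofs of Theorem 1 and Corollary 4

**Reduction to Proposition 7.** At Fourier frequencies,
$$I_j^{ac}-EI_j^{ac}=\frac1{2\pi\sqrt T}\sum_{h\in\mathbb Z_T}e^{-ih\lambda_j}\xi_h(Z^a,Z^c).\tag{15}$$
Hence
$$\hat{\mathcal F}_\lambda^{ac}-E\hat{\mathcal F}^{ac}_\lambda=T^{-1/2}\sum_hv_h(\lambda)\xi_h(Z^a,Z^c),\qquad v_h=\frac1{2\pi}\sum_jw_je^{-ih\lambda_j}.\tag{16}$$
Uniformly in $\lambda$ we have $|v|_\infty\lesssim1$ and, by Parseval, $|v|_2^2\lesssim1/b$. By (7), for any deterministic measurable sets $O_T\subset[-\pi,\pi]$,
$$\int_{O_T}|\hat{\mathcal F}^{ac}-E\hat{\mathcal F}^{ac}|^2=O_P\big(\mathrm{Leb}(O_T)/(bT)\big).\tag{17}$$

Let $W_b(x)=b^{-1}\sum_nW((x+2\pi n)/b)$, and define $K_b$ likewise. Let $v_h^\circ$ and $V_T^\circ$ be the versions of $v_h$ and $V_T$ that use the weights $T^{-1}W_b(\lambda-\lambda_j)$, $j\in\mathbb Z_T$. Bound (17) holds for this estimator too. The two estimators agree for $|\lambda|<\pi-\pi b$. Therefore
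$$\sqrt b\,T(V_T-V_T^\circ)=O_P(\sqrt b).$$

Since $\int_{-\pi}^\pi W_b(\lambda-\lambda_j)W_b(\lambda-\lambda_l)\,d\lambda=K_b(\lambda_j-\lambda_l)$, we have
$$\int_{-\pi}^\pi v^\circ_h\overline{v_g^\circ}=k_h1_{h=g},\qquad k_h=\frac1{4\pi^2T}\sum_{l\in\mathbb Z_T}K_b(\lambda_l)e^{-ih\lambda_l}.$$
So $TV_T^\circ=\sum_hk_h|\xi_h|^2$. The weights are nonnegative, bounded and even. For small $b$, Fourier inversion and Parseval give
$$b\sum_hk_h=\frac{\int W^2}{4\pi^2},\qquad b\sum_hk_hk_{h+u}=\frac b{16\pi^4T}\sum_lK_b(\lambda_l)^2\cos(u\lambda_l)\to\frac{\int K^2}{32\pi^5}.$$
Proposition 7 with $M=1/b$ proves (1), with
$$\mu_T=b\sum_hk_hN_h(Z).$$

**The centering.** Fix $a,c$ and write $r_u=r_u^{ac}$. Let $N_h=N_h(Z^a,Z^a,Z^c,Z^c)$ and $\gamma=\sum_u\min(1,|u|/T)r_u^2$. For $1\le s,t\le T$ put $r(t,s)=r_{t-s}$. Then
$$N_0=\sum_ur_u^2-\gamma,\qquad N_0-N_h=\frac1{2T}\sum_{s,t}\big(r(t+h,s+h)-r(t,s)\big)^2 .$$
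Let $\bar u\in(-T/2,T/2]$ represent $u$ modulo $T$. The matrix $(r_{\overline{t-s}})$ is invariant under cyclic shifts. Comparing $r(t,s)$ with it gives
$$0\le N_0-N_h\le\frac2T\sum_{|u|<T,\ u\ne\bar u}(T-|u|)(r_u-r_{\bar u})^2\le8\gamma.$$
The last step uses that, in this sum, $T-|u|=|\bar u|\le|u|$ and $u\mapsto\bar u$ is injective. Thus, for every $h$,
$$\gamma\le\sum_ur_u^2-N_h\le9\gamma.\tag{18}$$
By Parseval,
$$\mu=\frac{\int W^2}{4\pi^2}\sum_{a,c}(-1)^{a+c}\sum_u(r_u^{ac})^2.$$
So $\mu_T-\mu=O(\gamma_T)$. For uncorrelated samples only the terms $a=c$ occur, and then $\mu-\mu_T\asymp\gamma_T$. This proves Theorem 1. ∎

**Proof of Corollary 4.** Work on $\mathbb Z_{2T}$ with the array $(X_1,\dots,X_T,0,\dots,0)$ and the weights $k_h=1_{1\le|h|\le M}$. Then
$$\Psi=\sum_{h=1}^M\big[T(\hat r_h-E\hat r_h)^2-2N_h\big],\qquad 2N_h=T^{-1}\sum_u(T-h-|u|)_+\,r_u^2.$$
In particular $|2N_h-(1-h/T)\sigma_0|\le\gamma_T$.

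Proposition 6 does not require stationarity, so it applies to this array. In the proof of Proposition 7, the only change is that $\Omega_u+O(1/T)$ becomes $\sigma_u/2+O(M/T)$. Since $\kappa=2$, the limiting variance is $2\sum\sigma_u^2$. ∎

## 6. Proof of Theorem 2

### Sufficiency

Call $A_t=u((\epsilon_{t+i})_{i\in S})$ an *elementary* process, with *window* $t+S$ and size $n_A=\#S$. Call two factors *linked* if their windows meet.

For elementary $A,B$, write $\xi_h=\xi_h^d+\xi_h^o$, where $\xi_h^d$ collects the terms in which $A_{t+h}$ and $B_t$ are linked. Extend this splitting bilinearly to $\mathcal V_p$, using fixed representations. Define $\Psi^o$ as $\Psi$ with $\xi^o$ in place of $\xi$, keeping $N_h$ unchanged.

**Lemma 8.** For $2\le p\le4$, scalars $v_h$, and weights satisfying (6),
$$\sum_h\|\xi^d_h\|_{p/2}\lesssim T^{2/p-1/2}[A][B],\qquad\|\xi_h^o\|_p\lesssim[A][B],\qquad\Big\|\sum_hv_h\xi_h^o\Big\|_2\lesssim|v|_2[A][B],$$
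$$\|\Psi^o\|_1\lesssim\big(\sqrt M+MT^{2/p-1}\big)[A][B][C][D].$$

*Proof.* By multilinearity we may assume that the processes are elementary, with $L^p$ norm one.

Consider a sum $F$ of at most $T$ terms, each of $L^r$ norm at most one. Suppose that each term uses at most $m$ innovations and each innovation enters at most $m$ terms. Then (4) gives
$$\|F-EF\|_r\lesssim mT^{1/\min(r,2)}.\tag{19}$$
At most $n_An_B$ of the $\xi_h^d$ are nonzero. Unlinked products have $L^p$ norm one, by independence. So (19), with $m=n_A+n_B$, proves the first two bounds.

An unlinked product is orthogonal to another one unless each of its two windows meets a window of the other. So it is correlated with at most $n_An_B(n_A+n_B)^2$ such products. This proves the third bound.

For the last bound, let $n=n_An_Bn_Cn_D$. The random part of $\Psi^o$ is
$$T^{-1}\sum_{h,u,t}k_h\langle A_{t+h},C_{t+u+h}\rangle\langle B_t,D_{t+u}\rangle,\tag{20}$$
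restricted to the terms where $AB$ and $CD$ are unlinked. Each of these products has $L^{p/2}$ norm at most one. Any given link confines one of four linear forms to a fixed set of at most $n$ residues:

| link | $AB$ or $CD$ | $AC$ or $BD$ | $AD$ | $BC$ |
|---|---|---|---|---|
| form | $h$ | $u$ | $u-h$ | $u+h$ |

For each $h$, at most $4n$ values of $u$ permit a link in the last three columns. For each such $(h,u)$, apply (19) to the sum over $t$, with $r=p/2$ and $m=4n$. After centering, these terms contribute $O(n^2MT^{2/p-1})$ to (20) in $L^1$.

Every remaining product has four independent centered factors, so it has mean zero and $L^2$ norm at most one. It is correlated with at most $n(4n)^3$ such products. Indeed, every window of the other product must meet one of its windows, and three time points determine the fourth. These terms therefore contribute $O(n^2\sqrt M)$ in $L^2$.

Finally, compare the mean of (20) with $\sum_hk_hN_h$ term by term. If all links present lie in the second column, the two terms agree by independence. If they all lie in one of the other columns, both terms vanish. Links in two different columns leave $O(n^2)$ pairs $(h,u)$, and each pair contributes $O(1)$. ∎

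Now assume (3). Since $a_T\le(T^{1/2}b^{-1/4})^{2/3}(Tb^{1/2})^{1/3}=T^{2/3}$, we have $p\ge3$.

Keep finitely many of the $u_\alpha$, and approximate them in $L^p$ by bounded, centered, finite-dimensional functions on the same windows. This gives simple processes $Z^n$ with $[Z-Z^n]\to0$.

Put $\omega_T=\sum_{a,c}\sum_h\|\xi_h^d(Z^a,Z^c)\|_{p/2}$. For each $Z^n$ this quantity is bounded in $T$, by Lemma 8 with exponent 4. By Lemma 8 and (3), passing from $Z^n$ to $Z$ changes it by at most a constant times $b^{-1/4}[Z-Z^n]$. Hence $\omega_T=o(b^{-1/4})$.

Since $2/p+1/p\le1$, Hölder's inequality gives $E\sum_h|\xi_h^d||\xi_h^o|\lesssim\omega_T$. So for any bounded weights,
$$\Psi(Z)-\Psi^o(Z)=O_P(\omega_T^2+\omega_T)=o_P(b^{-1/2}).\tag{21}$$
The same holds for each $Z^n$.

Take the weights of Section 5. Lemma 8 and (3) give
$$\sqrt b\,\|\Psi^o(Z)-\Psi^o(Z^n)\|_1\lesssim[Z-Z^n]$$
uniformly in $T$. Together with (21) and Proposition 7 for $Z^n$, this shows that $\sqrt b\,\Psi(Z)\Rightarrow N(0,\theta^2)$.

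Bound (17) also remains true. In (16), use the third bound of Lemma 8 for $\xi^o$, and use $|v|_\infty\lesssim1$ and $\omega_T^2=O(1/b)$ for $\xi^d$. The rest of the proof of Theorem 1 applies unchanged. This proves (i).

### Necessity

Suppose that $T^{2/p}/a_T$ is unbounded. Choose $T_n$ increasing so fast that the numbers $x_n=(na_{T_n})^{1/2}$ satisfy
$$x_1>1,\qquad x_{n+1}>2x_n,\qquad\sum_nx_n^p/T_n<\infty,\qquad\sum_n1/T_n\le1/16.$$
Take the law with mass $1/T_n$ at each of $\pm x_n,\pm2x_n$, mass $1/8$ at each of $\pm1$, and the remaining mass, at least $1/2$, at zero. It is symmetric and has a finite $p$-th moment. Let all $X_t,Y_t$ be independent with this law. Suppose that $\sqrt b\,TU_T-c_T$ is tight, and work along $T=T_n$.

Let $\tau$ be independent and uniform on $\{1,\dots,T\}$. Overwrite $(X_\tau,Y_\tau)$ by a value $z$ of probability $\pi_z\ge1/(2T)$. The law of the new sample has density $\#\{t:Z_t=z\}/(T\pi_z)$ with respect to the old law. This density has second moment at most 3. By Cauchy–Schwarz, the centered statistic remains tight.

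Let $q(x)=\sum_{i=0}^4q_ix^i$ be the sum of the two values of $\sqrt b\,TU_T$ obtained with $z=(x,0)$ and $z=(0,x)$. Then $q(lx_n)-2c_T$ is tight for $l=0,\pm1,\pm2$. By polynomial interpolation,
$$q_4x_n^4=O_P(1),\qquad q_2x_n^2=O_P(1).\tag{22}$$

Put
$$w=\sum_jw_j,\qquad \ell_h=\frac1{\pi T}\sum_jw_j\cos(h\lambda_j),\qquad L_X=\sum_{t\ne\tau}X_t\ell_{t-\tau},$$
and define $L_Y$ likewise. If $\hat\Phi^0$ corresponds to $z=0$, the two estimators are
$$\hat\Phi^0+xL_X+\frac{x^2w}{2\pi T},\qquad\hat\Phi^0-xL_Y-\frac{x^2w}{2\pi T}.$$
Since $w\to1$ boundedly on $(-\pi,\pi)$, we have $q_4\asymp\sqrt b/T$. In $q_2$ the terms containing $\hat\Phi^0$ cancel, so
$$q_2=\sqrt b\,T\int(L_X^2+L_Y^2).$$

We have $\int\ell_h^2\lesssim T^{-2}$. By Parseval,
$$\sum_h\int\ell_h^2=\frac1{4\pi^2T}\int\sum_j(w_j+w_{-j})^2\asymp\frac1{bT^2}.$$
Chebyshev's inequality now shows that $\sum_{t\ne\tau}1_{|X_t|=1}\int\ell_{t-\tau}^2\gtrsim1/(bT^2)$ with probability tending to one.

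Given $\tau$ and the $|X_t|$, the signs of the $X_t$ are independent and symmetric. By the Paley–Zygmund inequality, $\int L_X^2$ is at least half of its conditional mean $\sum_{t\ne\tau}X_t^2\int\ell_{t-\tau}^2$ with conditional probability at least $1/12$. Hence $q_2\gtrsim1/(\sqrt b\,T)$ with probability bounded away from zero.

Thus (22) forces $x_n^2=O(T^{1/2}b^{-1/4})$ and $x_n^2=O(Tb^{1/2})$. This contradicts $x_n^2=na_{T_n}$ and proves (ii). ∎

## 7. Proof of Theorem 3

**Consistency of $\hat\theta$.** For every $l$,
$$\nabla J_l^a\le T^{-1/2}\Big(\sum_j\Big(\sum_t|\Delta_jZ_t|\Big)^2\Big)^{1/2}.$$
The right side does not depend on $l$ and has $L^2$ norm at most $\Theta_2(Z)$. Lemma 5 with $q=12$ and $r=2$ gives
$$T^{-1}\sum_l|J_l^a|^{12}=O_P(1).$$
Hence $\hat\mu=O_P(1)$. Since $\sum_j|w_j|\lesssim1$ and $\int|w_j|\lesssim1/T$, Jensen's inequality also gives $\int|\hat{\mathcal F}^{ac}|^6=O_P(1)$.

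By summability of the autocovariances, $E\hat{\mathcal F}^{ac}\to\mathcal F^{ac}$ boundedly on $(-\pi,\pi)$. So (17) shows that $\hat{\mathcal F}^{ac}\to\mathcal F^{ac}$ in $L^2(d\lambda)$ in probability. By interpolation this also holds in $L^4(d\lambda)$. Thus, in probability,
$$\hat\theta\to\theta,\qquad U_T\to\int|\mathcal F^{11}-\mathcal F^{22}|^2.$$
Since $bT\to\infty$, this proves (ii).

**Proof of (i).** Under $\mathcal H_0$, (15) gives
$$\hat\mu=\frac{\int W^2}{4\pi^2T}\sum_h|\xi_h|^2.$$
Take $k_h\equiv1$ and $M=T$. By (18),
$$\hat\mu-\mu=\frac{\int W^2}{4\pi^2T}\,\Psi(Z)+O(\gamma_T).$$
If $\Theta_4(Z)<\infty$, Proposition 6 gives $b^{-1/2}\Psi/T=O_P((bT)^{-1/2})$.

In the setting of Theorem 2(i), Lemma 8 and (3) give
$$b^{-1/2}T^{-1}\|\Psi^o(Z)-\Psi^o(Z^n)\|_1\lesssim[Z-Z^n].$$
For fixed $n$, Lemma 8 with exponent 4 gives $b^{-1/2}T^{-1}\|\Psi^o(Z^n)\|_1\to0$. With (21), we again obtain $b^{-1/2}\Psi/T=o_P(1)$.

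In both cases (2) yields $b^{-1/2}(\hat\mu-\mu)=o_P(1)$, and (i) follows.

**Proof of (iii).** Proposition 6 transfers (1) from $Z$ to $Z^T$. The other bounds are uniform on $\Theta_4$-bounded sets, and the spectral densities converge uniformly. So $\hat\theta\to\theta$. It remains to account for the nonzero means in $U_T$ and $\hat\mu$.

By (16),
$$\int\langle\hat\Phi-E\hat\Phi,E\hat\Phi\rangle=T^{-1/2}\sum_h\langle\xi_h,g_h\rangle,\qquad g_h=\int\overline{v_h}\,E\hat\Phi.$$
By Parseval and Cauchy–Schwarz,
$$|g|_2^2\lesssim T\sum_j\Big|\int w_jE\hat\Phi\Big|^2\lesssim\int|E\hat\Phi|^2.$$
The tensor form of (7) then gives $\sqrt b\,T(U_T-V_T)=\beta+o(1)+O_P(b^{1/4})$.

Put $e^2=\int|\mathcal F^{11}-\mathcal F^{22}|^2=O(1/(\sqrt b\,T))$. By Parseval,
$$T^{-1}\sum_j|E(I_j^{11}-I_j^{22})|^2\lesssim\sum_u|\Gamma_u^{11}-\Gamma_u^{22}|^2\lesssim e^2.$$
By (15) and (7), the means change $\hat\mu$ by $O_P(e^2+eT^{-1/2})=o_P(\sqrt b)$. This proves (iii). ∎
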